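\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\numberwithin{equation}{section}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\e{\varepsilon}
\def\Pu{\mathcal P^+}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Homogenization of random boundary data]{A short proof of quantitative
homogenization for elliptic pde with random boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Feldman, Kim and Souganidis that fully
nonlinear uniformly elliptic equations with random oscillatory Dirichlet or Neumann
data homogenize almost surely, with an algebraic rate in probability. The proof
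needs neither convexity nor a bound on the ellipticity ratio. It rests on an
elementary inequality: a function of independent variables concentrates if it is
insensitive to a sparse random set of them. The particular Dirichlet exponents of
the original paper follow from the same argument once the Gaussian concentration
inequalities quoted there are added as an input.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the limit $\e\to0$ in the Dirichlet problem
\begin{equation}\label{D}
F(D^2u^\e)=0\ \text{ in }U,\qquad u^\e=g(\cdot,\tfrac\cdot\e,\omega)\ \text{ on }\partial U,
\end{equation}
and in the Neumann problem
\begin{equation}\label{N}
F(D^2u^\e)=0\ \text{ in }U\setminus K,\qquad
\partial_\nu u^\e=g(\cdot,\tfrac\cdot\e,\omega)\ \text{ on }\partial U,\qquad
u^\e=f_0\ \text{ on }\partial K.
\end{equation}
Here $U\subset\R^d$, $d\ge2$, is a bounded domain with inward normal $\nu$,
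$K\subset U$ is compact, $F$ is uniformly elliptic and positively homogeneous, and
$g(x,y,\omega)$ is stationary and mixing in $y$.

Magnifying near $x_0\in\partial U$ turns $U$ into the half-space
$H=\{y\cdot\nu>0\}$ and the data into $\psi=g(x_0,\cdot,\omega)$. The cell
problems are to describe, for large $R$, the bounded solutions of
\begin{equation}\label{cD}
F(D^2v)=0\ \text{ in }H,\qquad v=\psi\ \text{ on }\partial H,
\end{equation}
at height $R$, and of
\begin{equation}\label{cN}
F(D^2v_R)=0\ \text{ in }\Pi_R:=\{0<y\cdot\nu<2R\},\quad
\partial_\nu v_R=\psi\ \text{ on }\partial H,\quad v_R=0\ \text{ on }\partial H+2R\nu .
\end{equation}
Feldman, Kim and Souganidis \cite{FKS} proved the following two results when $F$ is
convex or concave, or has restricted ellipticity ratio $\Lambda/\lambda$. We prove
them for every $F$. Precise statements are in Section~\ref{s2}.

\begin{mainthm}
The quantities $v(R\nu)$ and $-R^{-1}v_R(R\nu)$ converge almost surely to
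deterministic constants, with an algebraic rate in probability.
\end{mainthm}

\begin{mainthm}\label{B}
The solutions of \eqref{D} and \eqref{N} converge almost surely and locally
uniformly, with an algebraic rate in probability, to the solutions of the same
problems with $g$ replaced by the constants $\bar g(x_0)$ of the cell problems.
\end{mainthm}

The idea is to cut $\partial H$ into parallel slabs separated by thin gaps, so that
the data on the slabs are independent. One explicit barrier in two variables shows
that changing the data on a sparse family of slabs hardly moves the Dirichlet
solution. Its integral in the normal direction does the same for the Neumann
solution. By Lemma~\ref{conc}, this alone implies concentration. We therefore need
no distinction between convex and nonconvex operators, no discontinuous data, and
only one probabilistic argument for both boundary conditions. Nor do we need a
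separate study of how the ergodic constant depends on $\nu$: the continuity of
$\bar g$ is a by-product of the proof of Theorem~\ref{B}.

For the Dirichlet problem \cite{FKS} also gives specific exponents, using Gaussian
concentration inequalities quoted from Marton \cite{Ma} and Samson \cite{Sa}.
Given those inequalities, we obtain the same exponents (Theorem~\ref{tG}). We do
not reprove the inequalities, and we state a reservation about them after that
theorem. Without them our exponent is smaller. Two half-space results of \cite{FKS}
are not treated here: the log-Sobolev checkerboard, and the specific exponents for
\eqref{cN}. Neither enters the statement of its theorems in general domains.

We turn to earlier work. For periodic data, see \cite{BDLS,CK} on the Neumann
problem and \cite{BM,Fe} on the Dirichlet problem. For random data the closest work
is \cite{FKS}, and we keep its overall plan: concentration, dyadic convergence of
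the means, and a net of boundary points. Lemma~\ref{range} is an observation of
Bradley \cite{Br}. Separating blocks by gaps is Bernstein's device.
Lemma~\ref{conc} is proved by induction on coordinates in the manner of Talagrand
\cite{Ta}. It is close in spirit to the ``$p$-tampering'' bounds of
\cite{ACMPS,MM}, where an adversary who controls a random set of coordinates biases
a function in proportion to its variance. The barrier of Lemma~\ref{slab} is a
crude explicit substitute for the singular solutions of \cite{ASS,Le}, and
Section~\ref{s5} is a form of Evans's perturbed test function method \cite{Ev}.

Section~\ref{s2} contains the assumptions, the tools and the statements. Both cell
problems are solved in Section~\ref{s3}. Sections~\ref{s4} and~\ref{s5} treat
\eqref{D} and \eqref{N}.

\section{Preliminaries, Assumptions and Statements of Results}\label{s2}

\subsection*{Notation and conventions}
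We put $\theta=3/4$ and $U_r=\{x\in U:\dist(x,\partial U)>r\}$. In a half-space we
use orthonormal coordinates $y=(y',y_d)$ with $e_d=\nu$. Constants $c,C>0$ depend
only on the quantities in the assumptions below, never on $x_0,\nu,R,\e$ or
$\omega$. We write $a\lesssim b$ for $a\le Cb$. Throughout, $R\geq2$ and $\e$ is small.

For random variables $Z=Z_R$ and numbers $a=a_R$, the notation $Z\prec a$ means
that for every $p$ there is $C_p$ with
\[
\P(|Z|>C_pa)\le C_pR^{-p}.
\]
For families indexed by $\e$, replace $R$ by $1/\e$. By a union bound, $\prec$ is
preserved by maxima over polynomially many variables. If $Z\prec a$, $|Z|\le R^C$
and $a\ge R^{-C}$, then $\E|Z|\lesssim a$.

\subsection*{The assumptions}
These are the standing assumptions of \cite{FKS}.

\emph{The domain and the operator.} The set $U$ is bounded, open and connected,
with $C^2$ boundary. For symmetric $M$, $N\ge0$ and $t>0$,
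\[
\lambda\tr N\le F(M)-F(M+N)\le\Lambda\tr N,\qquad F(tM)=tF(M).
\]

\emph{The data.} The measurable field $g$ is bounded and Lipschitz in $(x,y)$,
uniformly in $\omega$. By homogeneity we take both bounds to be $1$. For each $x_0$
the field $\psi=g(x_0,\cdot)$ is stationary on $\R^d$ and
\begin{equation}\label{mix}
\int_0^\infty\phi(r)^{1/2}r^{d-2}\,dr\le\rho<\infty .
\end{equation}
Here $\phi(r)$ is the supremum of $|\P(E\mid E')-\P(E)|$ over $E\in\mathcal G(O)$
and $E'\in\mathcal G(O')$ with $\P(E')>0$, where $O,O'$ are bounded sets at distance
at least $r$ and $\mathcal G(O)=\sigma(\psi(y):y\in O)$.

\emph{The set $K$.} The function $f_0$ is continuous, and $K$ is nonempty and
regular in the following sense. Problem \eqref{N} has a solution, continuous up to
$\partial K$, for H\"older Neumann data, and there is $h_K\in C(\overline U)$ with
\[
\Pu(D^2h_K)=0\ \text{ in }U\setminus K,\qquad h_K=0\ \text{ on }K,\qquad h_K=1\ \text{ on }\partial U,
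\]
where $\Pu(M)=\Lambda\tr M_+-\lambda\tr M_-$. Solvability of this kind is used
tacitly in \cite{FKS}. An exterior cone condition for $U\setminus K$ suffices.

\subsection*{The probabilistic tools}

\begin{lem}\label{range}
There is $\ell_0=\ell_0(d,\rho)\geq1$ such that $\mathcal G(O)$ and $\mathcal G(O')$
are independent whenever $\dist(O,O')\ge\ell_0$.
\end{lem}
\begin{proof}
Since $\phi$ is nonincreasing, \eqref{mix} gives $\phi(\infty)=0$ and
$\phi(\ell_0)\le1/4$ for some $\ell_0(d,\rho)$. It is enough to consider finite
$O,O'$. Let $E\in\mathcal G(O)$, $E'\in\mathcal G(O')$ and
$L=\operatorname{diam}(O\cup O')+\ell_0$. Let $a_j,b_j$ be the indicators of the
translates of $E,E'$ by $jLe_1$, and let $(b_j')$ be an independent copy of $(b_j)$.
Conditioning on $(b_j)_{j\le N}$ shows that the laws of $(a_j,b_j)_{j\le N}$ and
$(a_j,b'_j)_{j\le N}$ differ by at most $1/4$ on every event. The stationary
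sequences $a_jb_j$ and $a_jb_j'$ have covariances tending to zero, so their averages
converge in probability to $\P(E\cap E')$ and $\P(E)\P(E')$. These two numbers must
therefore be equal.
\end{proof}

For a function $f$ on a product space, let $\osc_Jf$ be the supremum of
$|f(x)-f(\tilde x)|$ over pairs $x,\tilde x$ that agree outside the set of
coordinates $J$.

\begin{lem}\label{conc}
Let $X=(X_1,\dots,X_N)$ have independent coordinates in compact metric spaces, and
let $f$ be continuous with $\osc_{\{j\}}f\le\delta$ for all $j$. Let the random set
$\mathcal J$ contain each index independently with probability $q\in(0,1)$. Then,
for $t>0$,
\[
\P\big(|f(X)-\E f(X)|>\E\osc_{\mathcal J}f+t\big)\le2e^{-2qt/\delta}.
\]
\end{lem}
\begin{proof}
Let $s=2q/\delta$, take $\mathcal J$ independent of $X$, and let $f^J$ be the
maximum of $f$ over the coordinates in $J$. We show by induction on $N$ that
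\begin{equation}\label{ind}
\log\E e^{sf(X)}\le s\,\E f^{\mathcal J}(X).
\end{equation}
The case $N=0$ is trivial. The function $Y=f^{\{N\}}-f$ takes values in
$[0,\delta]$, so
\[
e^{-sY}\le1-sY+\tfrac12s^2Y^2\le1-(1-q)sY.
\]
If $\E_N$ denotes integration in $X_N$, it follows that
\[
\E_Ne^{sf}\le e^{s\tilde f},\qquad\text{where }\ \tilde f=qf^{\{N\}}+(1-q)\E_Nf .
\]
The function $\tilde f$ of $N-1$ variables satisfies the same hypothesis as $f$, and
$\tilde f^J\le qf^{J\cup\{N\}}+(1-q)\E_Nf^J$. Hence \eqref{ind} for $\tilde f$ implies
\eqref{ind} for $f$. Now use $f^J\le f+\osc_Jf$ and Markov's inequality, and repeat
with $-f$.
\end{proof}

\subsection*{The pde tools}
Equations are understood in the viscosity sense. A \emph{solution} satisfies
$F(D^2u)=0$. A \emph{subsolution} is a continuous $w$ with $\Pu(D^2w)\ge0$, and a
\emph{barrier} is a $C^2$ function $b$ with $\Pu(D^2b)\le0$. Since $\Pu$ is
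sublinear, sums and averages of barriers are barriers, and a subsolution minus a
barrier is a subsolution. We use the following standard facts.
\begin{itemize}
\item The difference of two solutions is a subsolution, and subsolutions obey the
maximum principle in bounded domains \cite{CC}. Perron's method \cite{CIL} solves
the Dirichlet problem in $U$ for continuous data, and \eqref{cD} and \eqref{cN} for
bounded Lipschitz data.
\item There is $\alpha_1\in(0,1)$ with the following property \cite{MS,LZ}. If a
solution has $C^{0,a}$ Neumann data, $0<a\le\alpha_1$, on a $C^2$ piece of boundary,
then it is $C^{1,a}$ up to any smaller piece and satisfies the boundary condition
pointwise. Its $C^{1,a}$ norm there is at most a constant times its supremum norm
plus the $C^{0,a}$ norm of the data.
\end{itemize}

\begin{lem}\label{loc}
Let $w$ be a subsolution in $D$, continuous on $\overline D$ and bounded above.
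\begin{enumerate}
\item[(i)] Let $D=U$ and $x_0\in\partial U$, or let $D$ be an open subset of a
half-space whose boundary contains $x_0$. If $a>0$ and $w\le a|x-x_0|^\theta$ on
$\partial D$, then $w\le Ca|x-x_0|^\theta$ in $D$.
\item[(ii)] Let $D=\Pi_R$, and let $w$ be $C^1$ up to $\partial H$. If $w\le0$ on
$\{y_d=2R\}$ and $\partial_\nu w\ge0$ on $\partial H\cap B_L$, then
$w(y)\le CL^{-2}(|y'|^2+R^2)\sup w_+$ for $|y'|\le L$.
\end{enumerate}
\end{lem}
Letting $a\to0$ and $L\to\infty$ gives the comparison principles for \eqref{cD} and
\eqref{cN}.
\begin{proof}
(i) Let $\delta(x)\le|x-x_0|$ be the distance to an exterior tangent ball at $x_0$,
or to the boundary of the half-space. Where $\delta$ is small, and everywhere in
the second case,
\[
\Pu(D^2\delta^\theta)\le-c\delta^{\theta-2},\qquad
\Pu(D^2|x-x_0|^\theta)\le C\delta^{\theta-2}.
\]
So $b=|x-x_0|^\theta+C\delta^\theta$ is a barrier there. In the second case compare
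$w$ with $ab$. In the first, $w\le Ca$ by the maximum principle, and we compare $w$
with $Cab$ in a fixed small ball around $x_0$.

(ii) With $A=d\Lambda/\lambda$, the function $Q=|y'|^2+A(4R^2-y_d^2)$ is a barrier.
For $\tau>0$, the subsolution $w-L^{-2}Q\sup w_+-\tau(2R-y_d)$ is nonpositive on the
top and sides of $\Pi_R\cap\{|y'|<L\}$. On the bottom its inward derivative is
positive, so it has no maximum there. Hence it is nonpositive. Let $\tau\to0$.
\end{proof}

\begin{lem}\label{hopf}
Let $D=H$ and $r>0$, or let $D=U$ and $r$ be small. Let $x_0\in\partial D$, and let
$w$ be a subsolution in $D\cap B_r(x_0)$, $C^1$ up to the boundary, with
$\partial_\nu w\ge a$ on $\partial D\cap B_r(x_0)$. Then
$ar\le C\sup_{D\cap B_r(x_0)}(w-w(x_0))$.
\end{lem}
\begin{proof}
Take $x_0=0$ and $\nu(0)=e_d$, and let $M$ be any number larger than the supremum.
With $A$ as above, $b=|x|^2+Ax_d(r-x_d)$ is a barrier. We have $b\ge r^2/2$ on
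$\overline D\cap\partial B_r$, because $x_d\ge0$ there if $D=H$ and $x_d\ge-Cr^2$ if
$D=U$. Thus $w-w(0)-2Mb/r^2$ is negative on this set and vanishes at $0$. It
therefore has a maximum on $\partial D\cap B_r$, where
$a\le2M|Db|/r^2\le CM/r$.
\end{proof}

\begin{lem}\label{slab}
Let $\kappa=1/\cosh(2\pi\Lambda/\lambda)$. There is a smooth barrier $b=b(y_1,y_d)$
in $H$, homogeneous of degree $-\kappa$, that is comparable to
$y_d(|y_1|+y_d)^{-1-\kappa}$.
\end{lem}
\begin{proof}
Let $(s,\vartheta)$ be polar coordinates in the $(y_1,y_d)$ plane. Put
$\sigma=4\Lambda/\lambda$ and
\[
b=s^{-\kappa}\varphi(\vartheta),\qquad \varphi=\kappa^{-1}-k(\vartheta),\qquad
k(\vartheta)=\cosh\big(\sigma(\vartheta-\tfrac\pi2)\big).
\]
Then $\varphi$ is comparable to $\sin\vartheta$ on $[0,\pi]$. In the polar frame the
nonzero block of $s^{\kappa+2}D^2b$ is
\[
\begin{pmatrix}\kappa(\kappa+1)\varphi&-(\kappa+1)\varphi'\\
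-(\kappa+1)\varphi'&\varphi''-\kappa\varphi\end{pmatrix}.
\]
Since $0\le\kappa\varphi\le1$, $|\varphi'|\le\sigma k$ and $\varphi''=-\sigma^2k$,
sublinearity gives
\[
s^{\kappa+2}\Pu(D^2b)\le2\Lambda+2\Lambda\sigma k-\lambda\sigma^2k
=2\Lambda(1-\sigma k)\le0.\qedhere
\]
\end{proof}

\subsection*{The results}
Let
\[
\gamma=\kappa^2/8,\qquad \eta(R)=(\log R)^{1/2}R^{-\gamma}.
\]

\begin{thm}\label{tC}
For each $\psi=g(x_0,\cdot)$ and each $\nu$ there are constants
$\mu_D,\mu_N\in[-1,1]$ such that
\begin{align}
\sup\{|v(y)-\mu_D|:\ |y|\le8R,\ y\cdot\nu\ge R\}&\prec\eta(R),\label{eD}\\
\sup\{|v_R(y)-\mu_N(y\cdot\nu-2R)|:\ |y|\le8R,\ y\in\Pi_R\}&\prec R\eta(R).\label{eN}
\end{align}
Almost surely, $v(R\nu)\to\mu_D$ and $-R^{-1}v_R(R\nu)\to\mu_N$ as $R\to\infty$.
\end{thm}

The sign of $\mu_N$ is chosen so that constant data are their own average. Let
$\bar g(x_0)$ be $\mu_D$ or $\mu_N$ for $\nu=\nu(x_0)$, according to the problem, and
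let $\bar u$ solve \eqref{D} or \eqref{N} with $\bar g$ in place of $g$.

\begin{thm}\label{tD}
In the Dirichlet problem $\bar g$ is H\"older continuous and, with
$\alpha=\gamma/(2+3\gamma)$,
\[
\sup\{|u^\e-\bar u|(x):\ x\in U,\ \dist(x,\partial U)>\e^{1-\alpha/\gamma}\}
\prec(\log\tfrac1\e)^{1/2}\e^\alpha .
\]
Almost surely, $u^\e\to\bar u$ locally uniformly in $U$.
\end{thm}

\begin{thm}\label{tN}
In the Neumann problem $\bar g$ is H\"older continuous and
$\sup_{U\setminus K}|u^\e-\bar u|\prec\e^{\alpha'}$ for some
$\alpha'=\alpha'(d,\lambda,\Lambda)>0$. Almost surely, $u^\e\to\bar u$ uniformly.
\end{thm}

Taking expectations, the same bounds hold for $\E u^\e-\bar u$ and for
$u^\e-\E u^\e$, which is the form used in \cite{FKS}. These theorems contain
Theorems 1, 2(i), 3 and 2.21 of \cite{FKS} (arXiv numbering).

\emph{The exponents of \cite{FKS}.} By \cite{ASS} there are $\beta>0$ and
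$\Phi\in C(\overline H\setminus\{0\})$, homogeneous of degree $-\beta$, positive in
$H$ and zero on $\partial H\setminus\{0\}$, with $\Pu(D^2\Phi)=0$. Put
$\hat\beta=\beta$ if $F$ is convex or concave, and $\hat\beta=2\beta-(d-1)$ otherwise.
Identify $\partial H$ with $\R^{d-1}$. Let $\Xi$ be the set of $1$-Lipschitz maps
$[-1,1]^{d-1}\to[-1,1]$, with the supremum norm, and let
$X=(\psi(j+\cdot))_{j\in\Z^{d-1}}\in\Xi^{\Z^{d-1}}$. The inequalities quoted in
\cite[Theorems 2.1 and 2.2]{FKS} assert the following.
\begin{itemize}
\item[(G)] For continuous $f$ on $\Xi^{\Z^{d-1}}$, one has
$\P(|f(X)-\E f(X)|>t)\le Ce^{-ct^2/\sigma^2}$ in each of two cases:
(a) $|f(x)-f(\tilde x)|\le\sum_ja_j\mathbf 1_{x_j\ne\tilde x_j}$ with
$\sum_j a_j^2\le\sigma^2$;
(b) $f$ is convex and $\sigma$-Lipschitz for the distance
$(\sum_j\|x_j-\tilde x_j\|^2)^{1/2}$.
\end{itemize}

\begin{thm}\label{tG}
If $\hat\beta>0$ and {\rm(G)} holds uniformly in $x_0$ and $\nu$, then \eqref{eD} and
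Theorem~\ref{tD} hold with $\gamma=\hat\beta/2$, that is, with
$\alpha=\hat\beta/(4+3\hat\beta)$.
\end{thm}

Granting the quotation, this is \cite[Theorem 2.16]{FKS}, with the same hypotheses,
boundary layer and rate. We list (G) as a hypothesis because we could not confirm
that it follows from \eqref{mix} when $d\ge3$. The results of \cite{Ma,Sa} require
control of conditional laws, which we do not know how to extract from \eqref{mix} on
a lattice of dimension two or more. Theorems~\ref{tC}--\ref{tN} use neither (G) nor
$\Phi$.

\section{The Cell Problems}\label{s3}

For bounded Lipschitz data $\psi$ and $z\in\partial H$, define
\[
T_R\psi(z)=v(z+R\nu)\quad\text{(Dirichlet)},\qquad
T_R\psi(z)=-\frac{v_R(z)}{2R}\quad\text{(Neumann)}.
\]
Unless stated otherwise, what follows applies to both.

\subsection*{Dependence on the data}

\begin{lem}\label{dep}
Let $\psi,\tilde\psi$ be Lipschitz and bounded by $1$.
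\begin{enumerate}
\item[(i)] $T_R$ commutes with translations, $T_R0=0$, and
$\|T_R\psi-T_R\tilde\psi\|_\infty\le\|\psi-\tilde\psi\|_\infty$.
\item[(ii)] If $\psi=\tilde\psi$ on $B_L$ and $L\ge R$, then
$|T_R\psi(0)-T_R\tilde\psi(0)|\lesssim(R/L)^\theta$.
\item[(iii)] Let $\ell\le h\le R$. Let $S\subset\R$ be a union of intervals of
length $\ell$, with at most $k$ midpoints in any interval of length $h$. If
$\psi(z)=\tilde\psi(z)$ whenever $z_1\notin S$, then
$\|T_R\psi-T_R\tilde\psi\|_\infty\lesssim k(\ell/h)^\kappa$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $w$ be the difference of the two solutions, in either order. Part (i) follows
by comparing $w$ with constants, or with multiples of $2R-y_d$. Part (ii) is
Lemma~\ref{loc}, since $w\le2(|y|/L)^\theta$ on $\partial H$ in the Dirichlet case and
$|w|\le4R$ in the Neumann case.

For (iii), sum the barrier of Lemma~\ref{slab} over the midpoints $z$:
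\[
B(y)=C\ell^\kappa\sum_zb(y_1-z,\,y_d+\ell).
\]
The series converges locally uniformly on $\overline H$ with two derivatives, so $B$
is a nonnegative barrier. For $C$ large, $B(y)\ge2$ when $y_d=0$ and $y_1\in S$.
Grouping the midpoints according to the integer part of $|y_1-z|/h$ gives
\begin{equation}\label{Bb}
B(y)\lesssim k\Big(\frac{\ell}{y_d+\ell}\Big)^\kappa\qquad\text{for }0\le y_d\le h.
\end{equation}
In particular $B\le a:=Ck(\ell/h)^\kappa$ on $\{y_d=h\}$.

In the Dirichlet case $w\le B$. Hence $w\le a$ on $\{y_d=h\}$, and so on $\{y_d\geq h\}$.
In the Neumann case use the nonnegative barrier
\[
W(y)=\int_0^hB(y+se_d)\,ds+a(2R-y_d).
\]
On $\partial H$ we have $\partial_\nu W=B(y+he_d)-B(y)-a\le-B(y)\le\partial_\nu w$, so
$w\le W$ in $\Pi_R$. Since $\kappa<1$, \eqref{Bb} gives $W\lesssim ah+aR\lesssim aR$
on $\partial H$.
\end{proof}

\subsection*{Concentration}
From now on $\psi=g(x_0,\cdot)$ and $m_R=\E T_R\psi(0)$.

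\begin{prop}\label{key}
We have $\P(|T_R\psi(0)-m_R|>CR^{-\kappa^2/8})\le2\exp(-cR^{\kappa/8})$. In particular,
\begin{equation}\label{C}
T_R\psi(0)-m_R\prec\eta(R).
\end{equation}
\end{prop}
\begin{proof}
We may assume that $R$ is large. Put $L=R^{1/2}$, $N=\lceil R^{3/2}\rceil$, and
\[
S_j=\{z\in\partial H:\ jL+\ell_0\le z_1\le(j+1)L-\ell_0\},\qquad
\zeta_j=\min\{1,\dist(\cdot,\partial H\setminus S_j)\}.
\]
By Lemma~\ref{range}, the restrictions $X_j=\psi|_{S_j}$ are independent. They take
values in the $1$-Lipschitz maps $S_j\to[-1,1]$, a compact metric space under
locally uniform convergence. On the product of these spaces let
\[
f(x)=T_R\Big(\sum_{-N\le j<N}\zeta_jx_j\Big)(0).
\]
This function is continuous by Lemma~\ref{dep}(i) and (ii). We use
Lemma~\ref{dep}(iii) three times.

\emph{The gaps.} Taking $(\ell,h,k)=(2\ell_0+2,L,2)$ lets us replace $\psi$ by
$\sum_{j\in\Z}\zeta_j\psi$. By (ii) we may then discard the slabs outside
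$-N\le j<N$, since $NL\ge R^2$. Thus
\begin{equation}\label{gap}
|T_R\psi(0)-f(X)|\lesssim L^{-\kappa}+R^{-\theta}\lesssim R^{-\kappa/2}.
\end{equation}

\emph{One slab.} Taking $(\ell,h,k)=(L,R,1)$ gives
$\osc_{\{j\}}f\le\delta:=CR^{-\kappa/2}$.

\emph{A sparse random set of slabs.} Let $M=\lceil R^{\kappa/8}\rceil$, $q=M^{-2}$ and
$k=\lceil24/\kappa\rceil$, and let $\mathcal J$ be as in Lemma~\ref{conc}. The
probability that some $M+1$ consecutive indices contain more than $k$ points of
$\mathcal J$ is at most $2N((M+1)q)^k\lesssim R^{-1}$. Outside this event, taking
$(\ell,h)=(L,ML)$ gives $\osc_{\mathcal J}f\lesssim M^{-\kappa}$. Since $|f|\le1$, we
obtain $\E\osc_{\mathcal J}f\lesssim R^{-\kappa^2/8}$.

Finally $q/\delta\ge cR^{\kappa/4}$. Apply Lemma~\ref{conc} with $t=R^{-\kappa/8}$ and
use \eqref{gap}.
\end{proof}

The rest of the proof of Theorems~\ref{tC} and~\ref{tD} uses only \eqref{C}, and
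works for any value of $\gamma>0$ for which \eqref{C} holds.

\subsection*{The proof of Theorem~\ref{tC}}
By Lemma~\ref{dep}(i), $T_R\psi$ is stationary and $1$-Lipschitz. Applying \eqref{C}
on a net of mesh $R^{-\gamma}$ gives
\[
Z_R:=\sup\{|T_R\psi(z)-m_R|:\ z\in\partial H,\ |z|\le R^{1+2\gamma}\}\prec\eta(R).
\]
Let $R\le R'\le2R$, and note that $R^{-2\gamma\theta}\lesssim\eta(R)$.

In the Dirichlet case, apply Lemma~\ref{loc}(i) to $\pm(v-m_R)-Z_R$ in $\{y_d>R\}$,
with base point $R\nu$ and $a=2R^{-(1+2\gamma)\theta}$. We get
\begin{equation}\label{a}
|v(y)-m_R|\le Z_R+C\eta(R)\qquad\text{for }|y|\le8R,\ y_d\ge R.
\end{equation}
Setting $y=R'\nu$ and taking expectations gives $|m_{R'}-m_R|\lesssim\eta(R)$.

In the Neumann case, the solution $\chi_R=v_R-m_R(y_d-2R)$ vanishes on the top of
$\Pi_R$ and equals $2R(m_R-T_R\psi)$ on the bottom. The same lemma, applied to
$\pm\chi_R/2R-Z_R$ in $\Pi_R$ with base point $0$, gives
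\begin{equation}\label{b}
|\chi_R|\le2R(Z_R+C\eta(R))\qquad\text{in }\Pi_R\cap \overline B_{8R}.
\end{equation}
The normal derivative of $\chi_R-\chi_{R'}$ on $\partial H$ is the constant
$m_{R'}-m_R$. By Lemma~\ref{hopf} and \eqref{b},
$|m_{R'}-m_R|\lesssim Z_R+Z_{R'}+\eta(R)$. Taking expectations, we again have
$|m_{R'}-m_R|\lesssim\eta(R)$.

In both cases, summing over dyadic scales shows that $m_R$ has a limit $\mu$, with
$|m_R-\mu|\lesssim\eta(R)$. Then \eqref{a} and \eqref{b} give \eqref{eD} and
\eqref{eN}. Almost sure convergence follows from the Borel--Cantelli lemma applied
to these estimates for integer $R$. In the Neumann case we also use that
$|v_{R'}-v_R|\le2$ in $\Pi_R$ when $R\le R'\le R+1$, by comparison.\qed

\subsection*{The proof of Theorem~\ref{tG}}
It suffices to prove \eqref{C} in the Dirichlet case with $\gamma=\hat\beta/2$. This
computation is the one in \cite[Section 3]{FKS}. Let $\zeta(z)=\prod_i(1-|z_i|)_+$
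and, for $x\in\Xi^{\Z^{d-1}}$,
\[
f(x)=T_R\Big(\sum_j(\zeta x_j)(\cdot-j)\Big)(0).
\]
Then $f$ is continuous and $f(X)=T_R\psi(0)$. The function $\Phi$ is $C^2$ in $H$ by
the Evans--Krylov theorem \cite{CC}. Comparison with the barrier
$C\sum_j\|x_j-\tilde x_j\|\Phi(\cdot+\nu-j)$ gives
\[
|f(x)-f(\tilde x)|\lesssim\sum_j(R+|j|)^{-\beta}\|x_j-\tilde x_j\|,
\]
first when finitely many coordinates differ, and then in general by continuity. If
$2\beta>d-1$, case (a) of (G) applies with $\sigma^2=CR^{d-1-2\beta}$.

If $F$ is convex, averages of solutions satisfy $F(D^2u)\le0$ \cite{CC}, so $f$ is
concave. Likewise $f$ is convex if $F$ is concave. Let $\Delta$ be the distance in
(b). Change first the coordinates with $\|x_j-\tilde x_j\|>\tau$, and then the others
using Lemma~\ref{dep}(i). This gives
$|f(x)-f(\tilde x)|\le CR^{-\beta}\Delta^2/\tau+\tau$. With $\tau=R^{-\beta/2}\Delta$
we see that (b) applies to $f$ or $-f$ with $\sigma^2=CR^{-\beta}$.

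In either case $\sigma^2=CR^{-\hat\beta}$, and $t=C_p\eta(R)$ in (G) gives
\eqref{C}.\qed

\section{The Dirichlet Problem in General Domains}\label{s4}

We prove Theorem~\ref{tD}. Put
\[
R=\e^{-1/(2+3\gamma)},\qquad r=\e R=\e^{1-\alpha/\gamma},\qquad
\eta=\eta(R)\lesssim(\log\tfrac1\e)^{1/2}\e^\alpha,
\]
and, for $x_0\in\partial U$,
\[
V(x_0)=\{x\in U:\ |x-x_0|\le4r,\ \dist(x,\partial U)\ge r\}.
\]

\subsection*{Comparison with the cell problem}
Let $v$ solve \eqref{cD} with $\nu=\nu(x_0)$ and data $g(x_0,x_0/\e+\cdot)$, which has
the same law as $g(x_0,\cdot)$. Put $v^\e(x)=v((x-x_0)/\e)$ and $D=U\cap(x_0+H)$. We
claim that
\begin{equation}\label{cmp}
|u^\e-v^\e|\lesssim(|x-x_0|/\sqrt\e)^\theta\qquad\text{in }D.
\end{equation}
By Lemma~\ref{loc}(i), it suffices to check this for $x\in\partial D$. We may assume
$t=|x-x_0|\le\sqrt\e$, as both functions are bounded by $1$. Since $\partial U$ is
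$C^2$, there are $x_1\in\partial U$ and $x_2\in x_0+\partial H$ within $Ct^2$ of $x$.
Lemma~\ref{loc}(i) at these points gives
\[
|u^\e(x)-g(x_1,x_1/\e)|+|v^\e(x)-g(x_0,x_2/\e)|\lesssim(t^2/\e)^\theta.
\]
The two values of $g$ differ by at most $C(t+t^2/\e)$, and \eqref{cmp} follows.

On $V(x_0)$ we have $(x-x_0)\cdot\nu\ge r-Cr^2\ge r/2$, and the right side of
\eqref{cmp} is at most $C(R\sqrt\e)^\theta=CR^{-9\gamma/8}\lesssim\eta$. So \eqref{eD},
with $R/2$ in place of $R$, yields
\begin{equation}\label{V}
\sup_{V(x_0)}|u^\e-\bar g(x_0)|\prec\eta .
\end{equation}

\subsection*{The continuity of $\bar g$}
If $x_0,x_1\in\partial U$ and $|x_0-x_1|\le r$, then $x_0+r\nu(x_0)$ lies in both
$V(x_0)$ and $V(x_1)$. Hence $|\bar g(x_0)-\bar g(x_1)|\lesssim\eta$. Now
$r=R^{-1-3\gamma}$, and $\bar g$ does not depend on $\e$. Therefore $\bar g$ has modulus
of continuity $C(\log\frac1t)^{1/2}t^{\gamma/(1+3\gamma)}$ for small $t$. Because
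$\gamma/(1+3\gamma)<\theta$, this implies
\[
|\bar g(x)-\bar g(x_0)|\le C\eta\big(1+(|x-x_0|/r)^\theta\big)\qquad\text{on }\partial U .
\]
Lemma~\ref{loc}(i), applied to $\pm(\bar u-\bar g(x_0))-C\eta$, gives
$|\bar u-\bar g(x_0)|\lesssim\eta$ on $V(x_0)$.

\subsection*{The end of the proof}
As $x_0$ runs over an $r$-net of $\partial U$ with $O(r^{1-d})$ points, the sets
$V(x_0)$ cover $\partial U_r$. By \eqref{V} and the last estimate,
$\sup_{\partial U_r}|u^\e-\bar u|\prec\eta$. The maximum principle extends this to
$U_r$, which is the stated rate.

By the Borel--Cantelli lemma, $u^{\e_k}\to\bar u$ almost surely and locally uniformly
along $\e_k=k^{-1/2}$. For $\e_{k+1}\le\e\le\e_k$, the boundary data of $u^\e$ and
$u^{\e_k}$ differ by at most $C(\e^{-1}-\e_k^{-1})\le C\e_k$, and hence so do the
solutions.\qed

\section{The Neumann Problem in General Domains}\label{s5}

We prove Theorem~\ref{tN}. Put $R=\e^{-\alpha_1/4}$, $r=\e R$, $\eta=\eta(R)$ with
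$\gamma=\kappa^2/8$, and $g^\e(x)=g(x,x/\e)$.

\subsection*{The maximum principle}
Every component of $U\setminus K$ touches $K$. So the strong maximum principle and
Hopf's lemma give $h_K\le1-c\dist(\cdot,\partial U)$. Let $w$ be a subsolution in
$U\setminus K$, continuous up to the boundary, with $w\le0$ on $\partial K$ and
$m=\max w>0$. Then
\begin{equation}\label{mp}
w\le mh_K\le m-cm\dist(\cdot,\partial U).
\end{equation}
The maximum is thus attained on $\partial U$, and $\partial_\nu w\le-cm$ at that point
if $w$ is $C^1$ there. In particular, solutions of \eqref{N} are unique and bounded by
$\sup|f_0|+C$, and they depend on the Neumann data in a Lipschitz way in the
supremum norm.

\subsection*{Local correctors}
For each $x_0\in\partial U$ we construct a solution $\chi_{x_0}$ in $U\cap B_r(x_0)$,
$C^1$ up to the boundary, with
\begin{equation}\label{cor}
\|\chi_{x_0}\|_\infty\prec r\eta,\qquad
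|\partial_\nu\chi_{x_0}-g^\e+\bar g(x_0)|\lesssim\eta\quad\text{on }\partial U\cap B_r(x_0).
\end{equation}
Let $\nu_0=\nu(x_0)$ and $x_*=x_0-Cr^2\nu_0$, with $C$ so large that
$y=(x-x_*)/\e\in\Pi_R$ for all $x\in\overline U\cap\overline B_r(x_0)$. Let $v_R$ solve
\eqref{cN} with normal $\nu_0$ and data $g(x_0,x_*/\e+\cdot)$, and set
\[
\chi_{x_0}(x)=\e\big[v_R(y)-\bar g(x_0)(y\cdot\nu_0-2R)\big].
\]
The first bound in \eqref{cor} is \eqref{eN}. Since $|v_R|\le2R$, the
$C^{1,\alpha_1}$ norm of $v_R$ in $\{0\le y\cdot\nu_0\le1\}$ is at most $CR$. For
$x\in\partial U\cap B_r(x_0)$ we have $y\cdot\nu_0\lesssim\e R^2$ and
$|\nu(x)-\nu_0|\lesssim r$. Hence the second quantity in \eqref{cor} is at most
$CR(\e R^2)^{\alpha_1}+CRr\lesssim R^{-1}\lesssim\eta$.

\subsection*{The continuity of $\bar g$}
If $|x_0-x_1|\le r/2$, the normal derivative of $\chi_{x_0}-\chi_{x_1}$ on
$\partial U\cap B_{r/2}(x_1)$ is $\bar g(x_1)-\bar g(x_0)+O(\eta)$. Applying
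Lemma~\ref{hopf} with both signs and taking expectations, we get
\begin{equation}\label{gc}
|\bar g(x_0)-\bar g(x_1)|\lesssim\eta .
\end{equation}
As $\e$ is arbitrary and $R$ is a fixed power of $1/r$, this shows that
$\bar g\in C^{0,\alpha_2}$ for some $\alpha_2\in(0,\alpha_1]$. Consequently $\bar u$ is
$C^{1,\alpha_2}$ near $\partial U$.

\subsection*{The end of the proof}
Fix an $(r/2)$-net $\Gamma$ of $\partial U$ with $O(r^{1-d})$ points, and let
$Z=r^{-1}\max_{x_0\in\Gamma}\|\chi_{x_0}\|_\infty$, so that $Z\prec\eta$. Suppose that
$m=\max(u^\e-\bar u)>0$. Then $m\lesssim1$, and the maximum is attained at some
$x_1\in\partial U$. Choose $x_0\in\Gamma$ within $r/2$ of $x_1$. With $c$ as in
\eqref{mp}, put $\xi=D\bar u(x_1)-cm\,\nu(x_1)$. By \eqref{mp},
\[
u^\e(x)-u^\e(x_1)\le\bar u(x)-\bar u(x_1)-cm\dist(x,\partial U)
\le\xi\cdot(x-x_1)+Cr^{1+\alpha_2}
\]
in $U\cap B_{r/2}(x_1)$. In this set the subsolution
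$w=u^\e-\xi\cdot(x-x_1)-\chi_{x_0}$ therefore satisfies
\[
w-w(x_1)\le Cr^{1+\alpha_2}+2rZ.
\]
On $\partial U\cap B_{r/2}(x_1)$, by \eqref{cor} and \eqref{gc},
\[
\partial_\nu w\ge\bar g(x_0)-\xi\cdot\nu(x_1)-C\eta
=\bar g(x_0)-\bar g(x_1)+cm-C\eta\ge cm-C'\eta .
\]
Lemma~\ref{hopf} now gives $m\lesssim\eta+r^{\alpha_2}+Z$. The same argument with the
signs reversed bounds $\max(\bar u-u^\e)$. Hence
$\sup_{U\setminus K}|u^\e-\bar u|\prec\eta+r^{\alpha_2}\lesssim\e^{\alpha'}$ for some
$\alpha'>0$. Almost sure convergence follows as in Section~\ref{s4}, using the
Lipschitz dependence on the Neumann data.\qed

\end{document}
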